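\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Prob}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bn}{\mathbf{n}}

\title{Generative Adversarial Networks: Universal Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

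\begin{document}
\maketitle

\begin{abstract}
We study the long time behavior of the mean field equations of the Wasserstein-GAN algorithm, with parameter clipping and sigmoid networks of one hidden layer. Delgadino, Suassuna and Cabrera derived these equations and conjectured that every solution approaches a periodic orbit. We show that the conjecture fails for an open and dense set of data distributions, in every data dimension, in every latent dimension and for every ratio of training speeds. For a generic data distribution the equations are in fact universal: every smooth map of a ball into its interior, in any dimension, is approximated by the return map of one of their attractors. These attractors are stable among probability measures, so they capture smooth parameter densities and arbitrarily wide networks.
\end{abstract}

\section{Introduction}

A Generative Adversarial Network (GAN) \cite{Good} learns a distribution $P_*$ by training a generator against a discriminator. In the Wasserstein-GAN (WGAN) \cite{ACB} the generator descends a loss, the discriminator ascends it, and the parameters of the discriminator are clipped to a cube. Training often fails to converge. This paper is about what it does instead.

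For supervised learning, letting the width go to infinity turns training into a gradient flow of measures with good convergence properties \cite{MMN,CB}. Delgadino, Suassuna and Cabrera \cite{DSC} identified the corresponding limit of WGAN as a system of continuity equations. They solved an example with two parameters, in which every trajectory ends on a periodic orbit, and conjectured that the full system behaves in the same way \cite[Sections 3 and 6]{DSC}. They also pointed out the difficulty of treating absolutely continuous initial data.

Oscillations are well documented in simplified games. Cycles for WGANs with a few parameters appear in \cite{NK,MGN}, and attracting cycles for general min-max algorithms in \cite{HMC}. For the mean field Langevin descent-ascent flow of \cite{DJMRB}, the equilibrium is locally stable \cite{SSMC,WC}, but Mourrat and Pillaud-Vivien \cite{MP} found a payoff for which solutions stay near a cycle forever. More complicated behavior is known for other learning rules: Cheung and Piliouras \cite{CP} proved Lyapunov chaos for discrete time learning in zero-sum games, and Andrade, Frongillo and Piliouras \cite{AFP} approximated arbitrary flows by replicator dynamics. The constructions in \cite{MP,AFP} choose the game to produce the behavior. In WGAN the payoff is dictated by the architecture, and the data enter only through a potential acting on the discriminator.

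Our contribution is to show that the mean field WGAN equations are universal for a generic data distribution. A single $P_*$ gives rise to attractors that approximate every finite dimensional dynamical system, see Theorem~\ref{thm:main} and Corollary~\ref{cor:generic}. This holds even for scalar data, and for any finite speed up of the discriminator. For an open and dense set of data distributions we obtain an open set of initial conditions in which the generated distribution typically never becomes periodic, see Theorem~\ref{thm:chaos}. The same conclusion holds for wide finite networks. Periodic orbits that attract smooth densities exist as well, so the picture of \cite{DSC} is one of many regimes that coexist.

The attractors consist of finitely supported measures. The main difficulty is that a cloud of neurons placed near an atom has to contract, while the atoms themselves move chaotically. We use two mechanisms. In the discriminator, the generator transmits the mean of one cloud to another cloud, but not its spread. Information can therefore be moved out of a cloud before the cloud is contracted. In the generator, a cloud around a resting neuron has a neutral direction, and we use an oscillation to make this direction contract.

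Several ideas come from elsewhere. Generic universality was developed for diffeomorphisms by Bonatti and D\'iaz \cite{BD} and Turaev \cite{Tur}. Producing dynamics in a PDE by prescribing finite jets is in the spirit of Pol\'a\v{c}ik \cite{Pol}. The distinction between collective instability and transverse stability is that of chaotic synchronization \cite{PC}, and stabilization by oscillation is the principle of vibrational control \cite{Mee}.

\subsection{Outline of the paper}
Section~\ref{sec:setup} states the results. Section~\ref{sec:model} builds a finite dimensional model with an arbitrary return map. Section~\ref{sec:mf} gives conditions under which finitely supported solutions attract nearby measures. Section~\ref{sec:proof} finds the model inside the WGAN equations and proves the two theorems. Section~\ref{sec:concl} lists open questions, and Appendix~\ref{app} contains a lemma on fast variables.

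\section{Set up and main results}\label{sec:setup}

Fix the data dimension $K\ge1$, the latent dimension $L\ge1$ and the relative speed $\gamma_c>0$ of the discriminator. The data distribution $P_*$ belongs to $\Prob_2(\R^K)$, the complete metric space of probability measures with finite second moment under the Wasserstein distance $d_2$. The activation is $\sigma(s)=1/(1+e^{-s})$, and $\E$ denotes expectation over a standard Gaussian $z\sim\mathcal N$ in $\R^L$.

\subsection{The mean field equations}
A generator neuron is $\theta=(\alpha,w)$ with $w=(\beta,\gamma)\in\R^L\times\R$, and we write $\sigma(z;\theta)=\alpha\sigma(\beta\cdot z+\gamma)$. A discriminator neuron is $\omega=(a,b,c)\in Q=[-1,1]^{K+2}$. A \emph{state} is a tuple $(\mu_1,\dots,\mu_K,\nu)$ of compactly supported probability measures, with $\mu_j$ on $\R^{L+2}$ and $\nu$ on $Q$. It defines the networks
\[
G_j(z)=\int\sigma(z;\theta)\,d\mu_j,\qquad D(x)=\int a\,\sigma(b\cdot x+c)\,d\nu,
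\]
and the potentials
\[
H_j(w)=\E\big[\partial_jD(G(z))\,\sigma(\beta\cdot z+\gamma)\big],\qquad
F(b,c)=\E\,\sigma(b\cdot G(z)+c)-\int\sigma(b\cdot x+c)\,dP_*.
\]
The equations of \cite{DSC} are
\begin{equation}\label{eq:mf}
\partial_t\mu_j-\nabla_\theta\cdot\big(\mu_j\nabla_\theta(\alpha H_j)\big)=0,\qquad
\partial_t\nu+\gamma_c\nabla_\omega\cdot\big(\nu\,\mathrm{Proj}\,\nabla_\omega(aF)\big)=0,
\end{equation}
where $\mathrm{Proj}$ is the projection onto the tangent cone of $Q$. Solutions are global, unique and transported by their characteristics \cite{DSC}. In \cite{DSC} the unknown is a joint law with marginals $\mu_j$. The marginals solve the closed system \eqref{eq:mf}, so our results apply to every choice of the initial joint law.

A \emph{latent rotation} applies one orthogonal matrix to every $\beta$. It maps solutions to solutions and preserves the generated distribution $G\#\mathcal N$.

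\subsection{Attractors and return maps}
We compare states in the $\infty$-Wasserstein distance $d_\infty$. An \emph{attractor} is a compact invariant set of states that is Lyapunov stable and attracts a neighborhood of itself. A neighborhood of a finitely supported state contains states with smooth densities.

Let $\B^d$ be the closed unit ball of $\R^d$. Products of normed spaces carry the maximum norm. The number $c_0\in(0,1)$ below is an absolute constant, fixed in Section~\ref{sec:model}.

\begin{definition}\label{def:real}
Let $f:\B^d\to\operatorname{int}\B^d$ be $C^1$ and let $\delta>0$. We say that $P_*$ \emph{realizes $f$ up to $\delta$} if the following holds for some finite dimensional normed space $E$, with closed unit ball $\B_E$, and some linear map $A:E\to E$ with $\|A\|\le c_0$. There is a family $\Sigma$ of finitely supported states with fixed masses, whose atoms are parametrized affinely and injectively by $(x,\zeta)\in\B^d\times\B_E$, such that:
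\begin{enumerate}
\item[(i)] every solution of \eqref{eq:mf} that starts on $\Sigma$ returns to the interior of $\Sigma$ after a positive time, which is a $C^1$ function on $\Sigma$, and the return map $\Pi$ satisfies
\[
\|\Pi-f\times A\|_{C^1}<\delta,\qquad (f\times A)(x,\zeta)=(f(x),A\zeta);
\]
\item[(ii)] the trajectories issued from $\bigcap_{k\ge0}\Pi^k(\Sigma)$, together with their latent rotations, form an attractor of \eqref{eq:mf}.
\end{enumerate}
\end{definition}

\subsection{Main results}

\begin{theorem}\label{thm:main}
Let $K,L,d\ge1$, let $\gamma_c,\delta>0$, and let $f:\B^d\to\operatorname{int}\B^d$ be $C^1$. The data distributions that realize $f$ up to $\delta$ contain an open and dense subset of $\Prob_2(\R^K)$.
\end{theorem}

\begin{corollary}\label{cor:generic}
For all $K,L\ge1$ and $\gamma_c>0$ there is a dense $G_\delta$ subset of $\Prob_2(\R^K)$, each element of which realizes every $C^1$ map $f:\B^d\to\operatorname{int}\B^d$, for every $d$, up to every $\delta>0$.
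\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:generic}]
For each $d$ take a countable $C^1$-dense family of maps, and take $\delta=1,\frac12,\frac13,\dots$. Intersect the sets given by Theorem~\ref{thm:main} and apply Baire's theorem.
\end{proof}

\begin{remark}
If $f$ is constant and $\delta<1-c_0$, then $\Pi$ is a contraction. Hence an open and dense set of data distributions has a periodic orbit which, up to latent rotations, attracts all nearby absolutely continuous states.
\end{remark}

We call a curve of measures $P(t)$ \emph{asymptotically periodic} if there is a periodic, possibly constant, curve $\tilde P$ such that every locally uniform limit of $P(t_k+\cdot)$, with $t_k\to\infty$, is a time translate of $\tilde P$. If a solution of \eqref{eq:mf} converges to an equilibrium or to a periodic orbit, then $G_t\#\mathcal N$ is asymptotically periodic.

An \emph{$r_0$-cloud} around a finitely supported state is a state obtained by changing each mass by at most $r_0$, and spreading it in any way over the ball of radius $r_0$ around its atom.

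\begin{theorem}\label{thm:chaos}
Let $K,L\ge1$ and $\gamma_c>0$. For every $P_*$ in an open and dense subset of $\Prob_2(\R^K)$ there are a finitely supported state $\mathsf s$, a vector $\mathbf v_i$ for each of its atoms, and $r_0>0$, with the following properties.
\begin{enumerate}
\item[(a)] Take any $r_0$-cloud around $\mathsf s$, and translate the part near the $i$-th atom by $\varsigma\mathbf v_i$. For all but countably many $\varsigma\in(-r_0,r_0)$, the solution of \eqref{eq:mf} with this initial condition has a generated distribution that is not asymptotically periodic.
\item[(b)] Sample $N$ generator and $M$ discriminator parameters independently from absolutely continuous laws whose state is an $r_0/2$-cloud around $\mathsf s$. With probability at least $1-Ce^{-c\min(N,M)}$, the solution of \eqref{eq:mf} issued from the empirical measures has a generated distribution that is not asymptotically periodic. Here $C,c>0$ depend only on $\mathsf s$ and $r_0$.
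\end{enumerate}
\end{theorem}

The solution in (b) is the projected gradient descent-ascent flow of the finite networks.

\begin{remark}
The results concern the deterministic flow, and they are local in the initial condition. The attractors we construct have small diameter. We make no claim about initializations with full support, or about any one prescribed data distribution.
\end{remark}

\section{A programmable model}\label{sec:model}

\subsection{The reference generator}
Call a state \emph{reduced} if it is finitely supported, every $\beta$ lies on the first latent axis, and every discriminator atom has
\[
a=\pm1,\qquad b_2=\dots=b_K=1,\qquad u=(b_1,c)\in O=(0,1)\times(-1,1).
\]
For such states we treat $z$ and $\beta$ as real numbers. The discriminator sees the generator only through the plane curve $g=(G_1,G_2+\dots+G_K)$, where $g_2=0$ if $K=1$. We therefore regard $D$ as a linear combination of the functions
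\[
\varphi_u(x)=\sigma(b_1x_1+x_2+c),\qquad x\in\R^2 .
\]
The $i$-th generator atom has mass $m_i$ and belongs to $\mu_{j(i)}$. We set $e_i=(1,0)$ if $j(i)=1$, and $e_i=(0,1)$ otherwise.

A \emph{reference generator} consists of atoms $\theta_0,\dots,\theta_I$ such that:
\begin{itemize}
\item all $\alpha_i$ are nonzero, and the $\beta_i$ are rationally independent;
\item $\alpha_i\beta_i>0$ whenever $j(i)=1$, so that $g_1'>0$;
\item $j(0)=j(1)=1$, $\beta_1>0$, $m_0=0$, and all other masses are positive.
\end{itemize}
The atom $\theta_0$ will receive a small mass later.

The laws $G\#\mathcal N$ of reference generators are dense in $\Prob_2(\R^K)$. Indeed, a finitely supported measure whose points have distinct first coordinates is the image of a Gaussian under a step function with nondecreasing first component. Approximate each jump by a steep sigmoid, and each additive constant by a neuron with small $\beta$ of the appropriate sign. Then perturb the parameters.

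Fix a reference generator. Write $\sigma_i^{(l)}=\sigma^{(l)}(\beta_iz+\gamma_i)$, and let $\cF_\ell$ be the span of the functions $z^a\sigma_i^{(l)}e_i$ with $0\le a\le l\le\ell$. For $D\in C^\infty(\R^2)$ and $\phi,\chi\in\cF_\ell$ put
\[
J[D](\phi)=\E\big[\nabla D(g)\cdot\phi\big],\qquad \cC[D](\phi,\chi)=\E\big[\nabla^2D(g)(\phi,\chi)\big].
\]
Thus $J[D]\in\cF_\ell^*$ is the list of the $\ell$-jets of the potentials $H_{j(i)}$ at the points $w_i$.

\begin{lemma}\label{lem:indep}
For every $\ell\ge1$ the following hold.
\begin{enumerate}
\item[(a)] Each of the families $\{J[\varphi_u]\}_{u\in O}$ and $\{J[\partial_c\varphi_u]\}_{u\in O}$ spans $\cF_\ell^*$.
\item[(b)] Some linear combination $D_+$ of the $\varphi_u$ has $J[D_+]=0$, while $\cC[D_+]$ is positive definite on $\mathcal T=\operatorname{span}\{\sigma_i'e_i:i\ne1\}$.
\item[(c)] Let $u_k=(b_k,c_k)$ be finitely many points of $O$ with rationally independent $b_k$, and set $\mathsf g_k=b_kg_1+g_2+c_k$. The following functions of $z$ are linearly independent:
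\[
1,\qquad g_1^a\,\sigma^{(l)}(\mathsf g_k)\quad(0\le a\le l\le\ell),\qquad G_j\,\sigma'(\mathsf g_k)\quad(2\le j\le K).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We start with two observations. First, distinct monomials in $z$ and the $e^{\beta_iz}$ have different growth at $+\infty$. Hence $z,\sigma_0,\dots,\sigma_I$ are algebraically independent. Since $\sigma^{(l)}$ is a polynomial of degree $l+1$ in $\sigma$, the functions $1$ and $z^a\sigma_i^{(l)}$ are linearly independent.

Second, a compactly supported distribution $\mathsf T$ on $\R^2$ that annihilates all $\varphi_u$, or all $\partial_c\varphi_u$, is zero. By analyticity, it annihilates $\partial_c\varphi_u$ for every $u\in\R^2$. The Fourier transform of $\sigma'$ is $\pi t/\sinh\pi t$, which has no real zeros. Transforming in $c$ gives $\widehat{\mathsf T}(tb_1,t)=0$ for all $t$ and $b_1$, so $\mathsf T=0$.

(a) Suppose that one of the families annihilates $\phi\in\cF_\ell$. As $g$ is bounded, the second observation gives $J[D](\phi)=0$ for every smooth $D$. Take $D=\rho(x_1)$ and then $D=\rho(x_1)x_2$, with $\rho$ arbitrary. Since $g_1'>0$, we obtain $\phi=0$.

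(b) Otherwise, the linear space of forms $\cC[D]|_{\mathcal T}$ with $J[D]=0$ misses the open cone of positive definite forms. Separating the two, we find $\chi_1,\dots,\chi_m\in\mathcal T$, not all zero, and $\phi\in\cF_\ell$ with
\[
\sum_r\cC[D](\chi_r,\chi_r)=J[D](\phi).
\]
This holds for $D=\varphi_u$, and hence for every smooth $D$. Taking $D=\rho(x_1)$ and integrating by parts gives
\[
zR-R'=\phi_1,\qquad\text{where } R=\sum_r\chi_{r,1}^2\big/g_1'.
\]
Both $R$ and $R'$ are rational functions of the $\sigma_i$ alone, and $\phi_1$ is a polynomial in $z$ and the $\sigma_i$. Comparing the coefficients of $z$ shows that $R$ is a polynomial in the $\sigma_i$. The polynomial $g_1'$ involves $\sigma_1$, whereas $g_1'R=\sum_r\chi_{r,1}^2$ does not. Therefore $R=0$, and every $\chi_{r,1}$ vanishes. Now take $D=\rho(x_1)\big(x_2-g_2(g_1^{-1}(x_1))\big)^2$, with $\rho\ge0$ compactly supported in $g_1(\R)$. Its gradient vanishes on the curve $g$, and we obtain $\chi_{r,2}=0$ for all $r$. This is a contradiction.

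(c) A linear relation continues analytically to the complement of a closed countable subset of $\mathbb C$. Let $z_0$ be a pole of $\sigma_1$. It is not a pole of any other $\sigma_i$, so $g_1$ has a simple pole at $z_0$ and $G_2,\dots,G_K$ are holomorphic there. Use $X=g_1(z)$ as a coordinate near $z_0$. Distinct monomials in the $e^{\mathsf g_k}$ have different exponential growth rates as $X\to+\infty$. So the $\sigma(\mathsf g_k)$ are algebraically independent over the functions that are meromorphic at $z_0$. In our relation, the constant term and the coefficient of each $\sigma^{(l)}(\mathsf g_k)$ must therefore vanish. Each coefficient is a polynomial in $g_1$ or a linear combination of $1,G_1,\dots,G_K$. By the first observation, the relation is trivial.
\end{proof}

\subsection{The model}
Let $n=3(I+1)$. A displacement of the generator is a vector $\xi=(\xi_0,\dots,\xi_I)\in\R^n$, with $\xi_i=(\hat\alpha_i,\hat w_i)$. Let $\sP$ be the orthogonal projection onto the block $\xi_0$. Define
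\[
\phi_\xi=\sum_i\xi_i\cdot\nabla_\theta\sigma(z;\theta_i)\,e_i,\qquad
\psi[D]\cdot\xi=J[D](\phi_\xi),\qquad
S_i[D]=\alpha_i\,J[D]\big(\nabla_w^2\sigma_i\,e_i\big).
\]
Thus $-\psi[D]\in\R^n$ is the force of $D$ on the generator atoms, and $S_i[D]$ is the $2\times2$ matrix $\alpha_i\nabla^2H_{j(i)}(w_i)$. For a point $u_k\in O$, define the $2\times n$ matrix $B_k$ by $B_k^Ty=\psi[y\cdot\nabla_u\varphi_{u_k}]$.

A \emph{model} consists of finitely many \emph{heavy} points $u_k$, $k\in\cH$, with positive semidefinite $2\times2$ matrices $C_k$, and finitely many \emph{light} points $u_k$, $k\in\cL$, with weights $q_k>0$ and potentials $U_k:\R^2\to\R$. Its equations, in a time variable $\tau$, are
\begin{equation}\label{eq:model}
\begin{gathered}
\sP\xi'=-\psi[\sD],\qquad y_k'=B_k\xi+\nabla U_k(y_k)\quad(k\in\cL),\\
\sD=\sum_{k\in\cH}(C_kB_k\xi)\cdot\nabla_u\varphi_{u_k}+\sum_{k\in\cL}q_k\,y_k\cdot\nabla_u\varphi_{u_k}.
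\end{gathered}
\end{equation}
We have $\psi[\sD]=\Gamma\xi+\sum_\cL q_kB_k^Ty_k$, with $\Gamma=\sum_\cH B_k^TC_kB_k$, and we require $\Gamma$ to be positive definite. The first equation then expresses $\xi_1,\dots,\xi_I$ as linear functions of $(\xi_0,y)$, and \eqref{eq:model} is an ODE for $(\xi_0,y)$.

For a periodic curve $(\xi,\sD)$, with time average $\langle\cdot\rangle$, set
\[
Y_i=\alpha_i^{-1}\langle\hat\alpha_i'\,\hat w_i\rangle,\qquad Z_i=\big\langle S_i[\sD]\,(\hat w_i-\langle\hat w_i\rangle)\big\rangle .
\]

\begin{proposition}[Universality of the model]\label{prop:model}
There is a smooth $T$-periodic curve $(\bar\xi,\bar\sD)$, with $|Z_i|>|Y_i|$ for all $i$, that has the following property. For every $f$ and $\delta$ there is a model with polynomial potentials, whose points $u_k$ have rationally independent first coordinates, and which has a transversal section $\Sigma\cong\B^d\times\B_E$ such that:
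\begin{enumerate}
\item[(1)] the return map is within $\delta$ of $f\times A$ in $C^1$, for a linear map $A$ with $\|A\|\le c_0$;
\item[(2)] from one return to the next, the solution operator of $\varrho'=\nabla^2U_k(y_k(\tau))\varrho$ has norm less than $1$, for each $k\in\cL$;
\item[(3)] the return time is within $\delta$ of $T$, and between returns $(\xi,\xi_0',S_i[\sD])$ is within $\delta$ of $(\bar\xi,\bar\xi_0',S_i[\bar\sD])$.
\end{enumerate}
The hyperplane containing $\Sigma$ and the coordinate $x\in\B^d$ are defined in terms of $y$ alone.
\end{proposition}

\begin{proof}
One light point will serve as a clock. The others will be registers, which evaluate $f$ once per period. Every choice of points below excludes only a null set from an open set, so rational independence can always be arranged.

\medskip\noindent\textbf{The clock.} Consider
\begin{equation}\label{eq:vdp}
p'=-\kappa p-v,\qquad v'=p+\kappa_0(v-v^3/3).
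\end{equation}
For $\kappa=0$ this is van der Pol's equation. For small $\kappa_0>0$ it has a hyperbolic attracting cycle that is $C^1$-close to $(2\cos\tau,2\sin\tau)$, and Liouville's formula gives $\langle1-v^2\rangle<0$ on this cycle. Fix small absolute constants $\kappa_0$ and then $\kappa>0$ for which these properties persist. Fix $c_0\in(1/2,1)$ larger than the nontrivial multiplier of the cycle.

By Lemma~\ref{lem:indep}(a) and analyticity, we can choose $u_1,\dots,u_n$ so that all square minors of the matrix with columns $\psi_k=\psi[\partial_c\varphi_{u_k}]$ are nonzero. Let $\xi_*$ be orthogonal to $\psi_1,\dots,\psi_{n-1}$, with $|\sP\xi_*|=1$. It has no zero entry, and we denote its $w$-components by $\hat w_i^*$. Choose $\mathbf z_i\in\R^n$ so that
\[
\Lambda_i[D]=\hat w_i^*\cdot S_i[D]\hat w_i^*-\mathbf z_i\cdot\psi[D]
\]
vanishes on $\partial_c\varphi_{u_1},\dots,\partial_c\varphi_{u_n}$. The functional $\Lambda_i$ evaluates $J[D]$ at a nonzero element of $\cF_2$. By Lemma~\ref{lem:indep}(a) again, there is a point $u_*$ with
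\[
\Lambda_i[\partial_c\varphi_{u_*}]\ne0\ \text{ for all } i,\qquad \mathsf b:=\psi[\partial_c\varphi_{u_*}]\cdot\xi_*\ne0,\qquad B_*|_{\ker\sP}\ne0 .
\]
Take $u_1,\dots,u_n$ as heavy points, with
\[
C_k=\lambda\diag(0,1)\quad(k<n),\qquad C_n=\kappa(\psi_n\cdot\xi_*)^{-2}\diag(0,1).
\]
Take $u_*$ as a light point. Write $y_*=(y^\flat,\mathsf bv)$, and set
\[
q_*=\mathsf b^{-2},\qquad U_*=-\tfrac\lambda2(y^\flat)^2+\mathsf b^2\kappa_0\big(\tfrac12v^2-\tfrac1{12}v^4\big).
\]

We let $\lambda\to\infty$. We have $\Gamma=\lambda\Gamma_0+\Gamma_1$, with $\ker\Gamma_0=\R\xi_*$ and $\xi_*\cdot\Gamma_1\xi_*=\kappa$. Decompose $\xi=p\xi_*+\xi^1+\xi^2$, where $\xi^2\in\ker\sP$, while $\xi^1$ is $\Gamma_0$-orthogonal to $\ker\sP$ and $\sP\xi^1\perp\sP\xi_*$. Test the first equation of \eqref{eq:model} against these three subspaces. We find that $\xi^2$ is a linear function of the other variables, of norm $O(1/\lambda)$. The variables $\xi^1$ and $y^\flat$ are damped at rates proportional to $\lambda$. Finally, $(p,v)$ solves \eqref{eq:vdp} up to terms that are linear in $(\xi^1,\xi^2,y^\flat)$.

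By Lemma~\ref{lem:fast}, for large $\lambda$ the model has a periodic orbit $(\bar\xi,\bar y_*)$ whose nontrivial multipliers have modulus less than $c_0$. It converges in $C^1$ to $(p\xi_*,(0,\mathsf bv))$. Property (2) holds for $y_*$ along it, because $\langle1-v^2\rangle<0$.

In the limit, $\hat\alpha_i$ and $\hat w_i$ are both proportional to $p$, so $Y_i\to0$. The coefficients of $\bar\sD$ converge, because $\psi[\bar\sD]=-\sP\bar\xi'$ and the $\psi_k$ form a basis. Moreover,
\[
\hat w_i^*\cdot S_i[\bar\sD]\hat w_i^*=\mathbf z_i\cdot\psi[\bar\sD]+\Lambda_i[\bar\sD]\longrightarrow-p'\,\mathbf z_i\cdot\sP\xi_*+\mathsf b^{-1}v\,\Lambda_i[\partial_c\varphi_{u_*}].
\]
Multiply by $p-\langle p\rangle$, average, and use $v=-p'-\kappa p$. This gives
\[
\hat w_i^*\cdot Z_i\longrightarrow-\kappa\,\mathsf b^{-1}\Lambda_i[\partial_c\varphi_{u_*}]\,\big\langle(p-\langle p\rangle)^2\big\rangle\ne0 .
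\]
Hence $|Z_i|>|Y_i|$ for large $\lambda$.

\medskip\noindent\textbf{The registers.} A tilde will denote restriction to $\ker\sP$. Choose a unit vector $\bn\in\R^2$, neither parallel nor orthogonal to $B_*\xi_*$, with $\tilde B_*^T\bn\ne0$. Let $\mathsf K$ be the symmetric matrix with eigenvalue $1$ on $\bn$ and eigenvalue $2$ on $\bn^\perp$. Consider the periodic solution of $y'=B_*\bar\xi-\mathsf Ky$. Since $\kappa_0,\kappa$ are small and $\lambda$ is large, its components in this basis are, up to nonzero constant factors, $C^2$-close to
\[
\big(\cos(\tau-\pi/4),\ \cos(\tau-\arctan\tfrac12)\big).
\]
It is therefore a regular simple closed curve. We now fix $\lambda$, and with it $(\bar\xi,\bar\sD)$ and $T$. Move the origin of time to a maximum of $y\cdot\bn$. At that time the curve has normal $\bn$, and $\bar v'\ne0$. Our section will lie in the hyperplane $\{v=\bar v(0)\}$.

Given $f$ and $\delta$, add $m=2d+2$ light points $u_k$ near $u_*$, the registers. Each has weight $q$ and potential $-\frac12y\cdot\mathsf Ky$. When $q=0$ and $u_k=u_*$, they follow the curve above without acting on the clock. This periodic orbit is hyperbolic, so it persists for small $q>0$ and $u_k$ near $u_*$. Denote the register curves by $\bar y_k(\tau)$ and their unit normals by $\bn_k(\tau)$. We describe a deviation from the orbit by $(r,\zeta)$. Here $r_k$ is the normal component of the deviation of register $k$, and $\zeta$ collects the tangential components and the clock variables.

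When $q=0$ and $u_k=u_*$, the linearized return map $M$ is the sum of $\diag(e^{-T}\Id,A_1)$ and a block that maps the clock variables to the registers. In a suitable norm, $\|A_1\|\le c_0$. The extra block becomes arbitrarily small when we multiply the norm of the clock variables by a large constant. We can therefore fix this norm, and then $q>0$ and the $u_k$, so that $M$ is as close to $\diag(e^{-T}\Id,A_1)$ as we wish.

Write $r=(x,r')$ with $x\in\R^d$. Extend $f$ to a $C^1$ map on $\R^d$, and put
\[
\Phi_f(r)=(e^Tf(x),0),\qquad A(r',\zeta)=(0,A_1\zeta).
\]
We make the above choices so that $M\circ(\Phi_f\times\Id)$ is within $\delta/2$ of $f\times A$ on the unit ball, the periodic orbit satisfies (3) with $\delta/2$, and (2) still holds for the clock. It remains to make the registers apply $\Phi_f$ just after time $0$.

\medskip\noindent\textbf{Time dependent forces.} Near the arc $\bar y_k((0,\tau_1))$, use tubular coordinates $y=\bar y_k(s)+\rho\,\bn_k(s)$. Given $W_k\in C_c^\infty((0,\tau_1)\times\R)$, add $h^2W_k(s,\rho/h)$ to the potential $U_k$. Since $\bar y_k$ is simple, the register meets this term once per period. For a deviation $h(r,\zeta)$ from the orbit we have $s=\tau+O(h)$ and $\rho/h=r_k+O(h)$. The added force is thus $h\,\partial_rW_k(\tau,r_k)\bn_k+O(h^2)$.

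As $h\to0$, the rescaled equations converge in $C^1_{loc}$, and the coefficients in (2) converge locally uniformly. In the moving frames the limits are
\begin{equation}\label{eq:gates}
\begin{aligned}
(r,\zeta)'&=\mathsf A(\tau)(r,\zeta)+\big((\partial_rW_k(\tau,r_k))_k,\,0\big),\\
\varrho_k'&=\mathsf A_k(\tau)\varrho_k+\diag\big(\partial_r^2W_k(\tau,r_k),0\big)\varrho_k,
\end{aligned}
\end{equation}
where the continuous matrices $\mathsf A$ and $\mathsf A_k$ do not depend on $W$. For $k\ne l$, eliminating $\xi_1,\dots,\xi_I$ shows that the coefficient of $r_l$ in $r_k'$ is
\[
\mathsf A_{kl}=-q\,(\tilde B_k^T\bn_k)\cdot\tilde\Gamma^{-1}(\tilde B_l^T\bn_l).
\]
At $\tau=0$ it is negative, because both vectors are close to $\tilde B_*^T\bn\ne0$.

\medskip\noindent\textbf{Gates.} Let $\Phi\in C^1(\R^m,\R^m)$ and $\mathbf m\in C(\R^m,\R^m)$. Call the pair $(\Phi,\mathbf m)$ \emph{attainable} if, on every compact set of initial conditions and for arbitrarily small $\tau_1$, the $W_k$ can be chosen so that:
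\begin{itemize}
\item the time $\tau_1$ map of the first equation in \eqref{eq:gates} is arbitrarily $C^1$-close to $\Phi\times\Id$;
\item the solution operator of the second equation is arbitrarily close to $\diag(\mathbf m_k(r),1)$.
\end{itemize}
Attainable pairs are closed under limits. They are also closed under composition, with the multipliers $\mathbf m_k$ multiplying. To see this, choose the forces for the second map first. Then perform the first map in so short a time that the delay is harmless. We use two kinds of attainable pairs.

\emph{Local gates:} $r_k\mapsto\phi(r_k)$, with $\phi$ smooth and nondecreasing. The multiplier is $\mathbf m_k=\phi'(r_k)$, and the other multipliers are $1$. If $\phi$ is an increasing diffeomorphism, the linear isotopy from the identity to $\phi$ is generated by a time dependent vector field on $\R$. After a cutoff, this field is of the form $\partial_rW_k$. Run it at a speed tending to infinity, so that the effect of $\mathsf A$ and $\mathsf A_k$ disappears. A general $\phi$ is a limit of increasing diffeomorphisms. In particular, we can \emph{erase} a register by taking $\phi=0$, and then $\mathbf m_k=0$.

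\emph{Subtraction gates:} $r_k\mapsto r_k-c\,r_l$, with $c>0$ and $l\ne k$. All multipliers are $1$. Use local gates to multiply $r_l$ by $R$ and $r_k$ by $1/R$. Wait for a time $s=c/(|\mathsf A_{kl}(0)|R^2)$, and undo the two multiplications. The free evolution is $\Id+s\mathsf A(0)+o(s)$. The conjugation multiplies its $(k,l)$ entry by $R^2$, and every other entry by at most $R$. As $R\to\infty$ we obtain the stated map. The operators for the $\varrho_k$ are $\Id+O(1/R)$, because their equations do not couple different registers.

\medskip\noindent\textbf{The program.} We have $d$ input registers, $d$ output registers and two auxiliary registers. Two subtractions through the second auxiliary register, erased beforehand, add a positive multiple of one register to another. So multiples of either sign are available.

Erase the outputs. Form an affine function of $x$ in the first auxiliary register, apply $\sigma$ to it, and add multiples of the result to the outputs. By repeating this we place in the outputs the value at $x$ of any given sigmoid network with one hidden layer. Now erase the inputs, copy the outputs into them, and erase all other registers. Every register has been erased at least once, so $\mathbf m=0$. Sigmoid networks are dense in $C^1$ on compact sets \cite{Hor}. Hence $(\Phi_f,0)$ is attainable.

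Choose the $W_k$ accordingly, and then take $h$ small. On the section given by $h$ times the unit ball, the return map is close to $M\circ(\Phi_f\times\Id)$. This gives (1). For a register, the operator in (2) is close to an orthogonal projection followed by $e^{-T\mathsf K}$. Property (2) for the clock and property (3) hold because the deviations from the periodic orbit are $O(h)$. Finally, (1)--(3) survive $C^2$-small changes of the potentials on compact sets, so we may replace the potentials by polynomials.
\end{proof}

\section{Stability in the mean field}\label{sec:mf}

Fix the masses and the signs $a_k$ of a reduced state. The \emph{reduced ODE} is
\begin{equation}\label{eq:ode}
\dot\theta_i=-\nabla_\theta(\alpha H_{j(i)})(\theta_i),\qquad \dot u_k=\gamma_ca_k\nabla_uF(u_k).
\end{equation}
In this section $\theta_i$ and $u_k$ are the moving atoms, and all quantities are evaluated at the current state. Two linear equations describe the perturbations that \eqref{eq:ode} does not see.

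The \emph{splitting equation} of an atom is the linearization of its own equation, with $H_j$ and $F$ regarded as given functions of time. For a discriminator atom it is $\dot\varrho=\gamma_ca_k\nabla_u^2F(u_k)\varrho$. For a generator atom with $\alpha\ne0$ we have $\nabla H=-\dot w/\alpha$. The variations $\mathsf x\in\R$ of $\alpha$ and $\mathsf y\in\R^2$ of $w$ therefore solve
\begin{equation}\label{eq:split}
\dot{\mathsf x}=\alpha^{-1}\dot w\cdot\mathsf y,\qquad \dot{\mathsf y}=\alpha^{-1}\mathsf x\,\dot w-\alpha\nabla^2H(w)\,\mathsf y .
\end{equation}
If $L\ge2$, the splitting equation also contains $\dot{\mathsf y}_\perp=-\alpha\,\partial_\gamma^2H(w)\,\mathsf y_\perp$, for the variation of $\beta$ along the other latent axes.

The \emph{tilting equation} is needed only if $L\ge2$. Give each $\beta_i$ a small component $h_i$ along another latent axis, and now let $H_j$ respond. To first order, $\dot{\mathbf h}=-\mathsf M\mathbf h$. The matrix $\mathsf M$ is symmetric for the inner product with weights $m_i$, and
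\begin{equation}\label{eq:tilt}
\sum_im_ih_i(\mathsf M\mathbf h)_i=\sum_im_i\alpha_i\,\partial_\gamma^2H_{j(i)}(w_i)\,h_i^2+\E\big[\nabla^2D(g)(\chi,\chi)\big],\qquad\chi=\sum_im_i\alpha_ih_i\,\sigma_i'e_i .
\end{equation}
By invariance under latent rotations, $\mathbf h=(\beta_i(t))_i$ is a solution.

A \emph{trapping section} of \eqref{eq:ode} is a compact transversal piece $\Sigma$ of a hyperplane that is mapped into its interior by a $C^1$ return map $\Pi$. Let $\cA_\Sigma$ be the union of the trajectories issued from $\bigcap_k\Pi^k(\Sigma)$. This set is compact, invariant and asymptotically stable for \eqref{eq:ode}. We call $\Sigma$ \emph{cohesive} if on $\cA_\Sigma$ the atoms are distinct, $\beta_1>0$, and:
\begin{enumerate}
\item[(H1)] $a_kF>0$, and $a_k\partial_{b_j}F>0$ for $j\ge2$, at every discriminator atom;
\item[(H2)] all splitting equations are exponentially stable, uniformly over $\cA_\Sigma$;
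\item[(H3)] the same holds for the tilting equation, modulo its solution $(\beta_i)_i$.
\end{enumerate}

\begin{proposition}[Stability]\label{prop:stab}
If $\Sigma$ is a cohesive trapping section, then the latent rotations of $\cA_\Sigma$ form an attractor of \eqref{eq:mf}. Under small changes of the masses and of $P_*\in\Prob_2(\R^K)$, the section remains trapping and cohesive, and its return map varies continuously in $C^1$.
\end{proposition}

\begin{proof}
Consider an $r_0$-cloud around a point of $\cA_\Sigma$. By (H1), the coordinates $a,b_2,\dots,b_K$ of each discriminator neuron move toward the boundary of $Q$ at a speed bounded below. They reach it in time $O(r_0)$, and stay there as long as the solution is near $\cA_\Sigma$. After this time the projection plays no further role.

Label the neurons of each cluster by their initial positions. Their unclipped coordinates form a point of a finite product of $L^\infty$ spaces, and the characteristics define an ODE on this Banach space. Its vector field is $C^1$. On bounded sets the derivative is uniformly continuous, with a modulus independent of the label spaces. The vector field depends continuously in $C^1$ on the masses and on $P_*$, because $P_*\mapsto\int\sigma(b\cdot x+c)\,dP_*$ is continuous from $\Prob_2$ to $C^2(Q)$.

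If $L\ge2$, rotate the state so that the mean of $\beta$ over cluster $1$ lies on the first latent axis. Add to the vector field the infinitesimal rotation, in a plane containing that axis, which keeps the mean there. This changes solutions only by time dependent latent rotations.

The resulting phase space is $\mathbb X\oplus\mathbb Y$. The finite dimensional space $\mathbb X$ consists of the reduced states. It is invariant and carries \eqref{eq:ode}. The space $\mathbb Y$ consists of the deviations with mean zero in each cluster, and of the means of $\beta$ along the other latent axes.

At points of $\mathbb X$ the linearization is block diagonal. A deviation with mean zero does not change $G$ or $D$ to first order, so it evolves pointwise by the splitting equations. The perpendicular means decouple by reflection symmetry, and evolve by the tilting equation modulo $(\beta_i)_i$. By (H2) and (H3) there is $t_1$ such that the derivative of the time $t_1$ map, at points of $\cA_\Sigma$, has norm at most $1/4$ on $\mathbb Y$.

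The set $\cA_\Sigma$ has arbitrarily small neighborhoods $\mathcal U\subset\mathbb X$ whose closure is mapped into $\mathcal U$ at time $t_1$, namely the sublevel sets of a Lyapunov function. Take $\mathcal U$ small, and then a small ball $\mathcal V\subset\mathbb Y$. The time $t_1$ map sends $\mathcal U\times\mathcal V$ into itself and at least halves the norm of the $\mathbb Y$-component. This gives Lyapunov stability. Every limit set is then a compact invariant set of \eqref{eq:ode} near $\cA_\Sigma$. Its trajectories cross $\Sigma$ at arbitrarily negative times, so it lies in $\cA_\Sigma$.

Trapping and (H1) are open conditions, and $\cA_\Sigma$ is upper semicontinuous in the parameters. Conditions (H2) and (H3) amount to a strict contraction at one fixed time, so they are open too. This proves the last assertion. It also shows that the same set $\mathcal U\times\mathcal V$ works for all nearby parameters.
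\end{proof}

The delicate part of (H2) concerns the generator. Along \eqref{eq:split},
\begin{equation}\label{eq:lorentz}
\frac{d}{dt}\big(\mathsf x^2-|\mathsf y|^2\big)=2\,\mathsf y\cdot\alpha\nabla^2H\,\mathsf y .
\end{equation}
So \eqref{eq:split} is never exponentially stable if $\alpha\nabla^2H\ge0$ at all times. The next lemma shows that an oscillating Hessian with a small positive mean can make it stable.

\begin{lemma}\label{lem:osc}
Let $\bar{\mathsf a}\in\R$, $\bar w\in\R^2$ and the symmetric matrix $\bar S$ be continuous $T$-periodic functions with mean zero. Suppose that $Y=\langle\bar{\mathsf a}\bar w\rangle$ and $Z=\langle\bar S\bar w\rangle$ satisfy $|Z|>|Y|$. For every small $s>0$ there is $\delta>0$ with the following property. Consider
\[
\mathsf x'=\lambda\alpha^{-1}\hat w'\cdot\mathsf y,\qquad \mathsf y'=\lambda\alpha^{-1}\mathsf x\,\hat w'-\hat\eta S\mathsf y,\qquad\text{with }\alpha'=\hat\eta\,\mathsf a\,\alpha,\quad 0<\lambda\le\hat\eta .
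\]
Assume that $|\alpha|$, $|\alpha|^{-1}$ and $|\hat w'|$ are bounded by a fixed constant. Assume that time is divided into cycles of length within $\delta$ of $T$, on each of which $(\mathsf a,\hat w,S)$ is within $\delta$ of $(\bar{\mathsf a},\bar w,s\Id+\bar S)$. Then the system is uniformly exponentially stable for all small $\hat\eta$.
\end{lemma}

\begin{proof}
Put $V=\alpha\mathsf y/(\lambda\mathsf x)$, $\varrho=V-\hat w$ and $\mathcal Q=\mathsf x^2-|\mathsf y|^2$. A direct computation gives
\[
\varrho'=\hat\eta(\mathsf a-S)V-\lambda^2\alpha^{-2}(\hat w'\cdot V)V,\qquad
(\log\mathcal Q)'=\frac{2\hat\eta\lambda^2}{\alpha^2-\lambda^2|V|^2}\,V\cdot SV .
\]
Let $\mathcal B$ be the closed unit ball centered at $(Y-Z)/s$, and suppose that $\varrho\in\mathcal B$ at the start of a cycle. Over the cycle $\varrho$ changes by
\[
\hat\eta T\big(Y-Z-s\varrho+O(\delta+\hat\eta)\big),
\]
with constants depending on $s$. For small $\delta$ and $\hat\eta$, it is again in $\mathcal B$ at the start of the next cycle.

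Up to an error $O(\delta+\hat\eta)$, the average of $V\cdot SV$ over the cycle is
\[
\langle\bar w\cdot(s\Id+\bar S)\bar w\rangle+s\Big|\varrho+\frac Zs\Big|^2-\frac{|Z|^2}s\ \le\ \frac{|Y|^2-|Z|^2}s+C,
\]
where $C$ is independent of $s\le1$. This is less than $-1$ for small $s$. The denominator $\alpha^2-\lambda^2|V|^2$ varies by a factor $1+O(\hat\eta)$ over the cycle. Hence $\mathcal Q$ is multiplied in each cycle by at most a fixed number less than $1$. Since $|\mathsf y|=O(\lambda)|\mathsf x|$, the quantity $\mathcal Q$ is comparable to $\mathsf x^2+|\mathsf y|^2$. We have shown that all solutions starting in a fixed cone with nonempty interior decay exponentially. This cone contains a basis, so the same is true of all solutions.
\end{proof}

\section{Realization of the model in the parameter dynamics}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:stab}, it suffices to find, arbitrarily close to the law $G\#\mathcal N$ of any reference generator, a data distribution with a cohesive trapping section as in Definition~\ref{def:real}(i).

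Take $(\bar\xi,\bar\sD)$ from Proposition~\ref{prop:model}. For each $i$ we will apply Lemma~\ref{lem:osc} with
\[
\bar w=\hat w_i-\langle\hat w_i\rangle,\qquad\bar S=S_i[\bar\sD]-\langle S_i[\bar\sD]\rangle,\qquad
\bar{\mathsf a}=\begin{cases}\hat\alpha_0'/\alpha_0,&i=0,\\0,&i\ge1,\end{cases}
\]
where $(\hat\alpha_i,\hat w_i)=\bar\xi_i$. The hypothesis holds because $|Z_i|>|Y_i|$. Fix one $s>0$ that is admissible for all $i$. Decrease $\delta$ so that $2\delta$ is an admissible tolerance, $\delta$ is small compared with $s$, and every map within $\delta$ of $f\times A$ sends $\B^d\times\B_E$ into its interior. Take the corresponding model, and choose $\ell\ge5$ so that its potentials have degree at most $\ell-3$.

\medskip\noindent\textbf{Balancing the discriminator.} Let $V[D]=(J[D],\cC[D])$, acting on $\cF_\ell$. The vector $V_0=\sum_{k\in\cH}V[\varphi_{u_k}]$ is nonzero, since $J[\varphi_u](\sigma_1e_1)>0$ on $O$. Choose new points $u_k$ for which the $V[\varphi_{u_k}]$ form a basis of the span of all $V[\varphi_u]$, and for which $V_0$ has no zero coordinate in this basis. By analyticity, almost every choice works. Add these points to $\cH$, keeping all first coordinates rationally independent. The resulting linear relation gives signs $a_k=\pm1$ and masses $q_k^0>0$ with
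\[
\sum_\cH q_k^0=1,\qquad V[D_0]=0,\qquad\text{where } D_0=\sum_\cH a_kq_k^0\varphi_{u_k}.
\]
The linear map $(q_k)\mapsto\big(\sum q_k,\,V[\sum a_kq_k\varphi_{u_k}]\big)$ is onto the product of $\R$ with that span. In particular, we can take the function of Lemma~\ref{lem:indep}(b) in the form $D_+=\sum_\cH a_kq_k^+\varphi_{u_k}$, with $\sum q_k^+=0$.

Set $C_k=0$ at the new points, and then add a small multiple of the identity to every $C_k$. All $C_k$ are now positive definite, and properties (1)--(3) of the model still hold.

\medskip\noindent\textbf{The masses.} We use two small parameters, first $\vartheta$ and then $\eta$. Put
\[
\eps=\eta^{\ell-3},\qquad\hat\eta=\eta/(\gamma_c\vartheta).
\]
Give $\theta_0$ the mass $m_0=\eps\vartheta$, and multiply the other masses of $\mu_1$ by $1-m_0$. Give each light point the sign $a_k=1$ and the mass $\eps q_k/(\gamma_c\vartheta)$. A superscript $\eta$ will refer to the state with all atoms at the points $\theta_i$ and $u_k$.

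By Lemma~\ref{lem:indep}(a), the heavy masses control the total mass and all the $\ell$-jets of the potentials $H$. This surjectivity persists for $G^\eta=G+O(\eps)$. We can thus choose heavy masses
\[
q_k=q_k^0+\eta^{1/2}q_k^++O(\eps)
\]
so that $\nu$ is a probability measure and, for every $i$, all derivatives of $H^\eta_{j(i)}$ at $w_i$ of order at most $\ell$ vanish, except for
\begin{equation}\label{eq:Hjet}
\alpha_i\nabla^2H^\eta_{j(i)}(w_i)=\eps\hat\eta\,\big(s\Id-\langle S_i[\bar\sD]\rangle\big).
\end{equation}
Note that $D^\eta=D_0+\eta^{1/2}D_++O(\eps)$.

\medskip\noindent\textbf{The data.} We take $P_*=G^\eta\#\big((1-\rho)\mathcal N\big)$, for a bounded function $\rho(z)$ with mean zero. Then $F^\eta(b,c)=\E[\rho\,\sigma(b\cdot G^\eta+c)]$. We require $a_k\partial_{b_j}F^\eta=\vartheta$ at every discriminator atom for $j\ge2$, and
\begin{equation}\label{eq:Fjet}
a_kF^\eta(u_k+y)=\vartheta+O(|y|^{\ell+1})+
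\begin{cases}-\frac12\vartheta q_k\;y\cdot C_k^{-1}y,&k\in\cH,\\[2pt]
\gamma_c^{-1}\eps\eta^2\,U_k(y/\eta),&k\in\cL.\end{cases}
\end{equation}
These conditions prescribe the inner products of $\rho$ with the bounded functions of Lemma~\ref{lem:indep}(c), computed for $G^\eta$. Their Gram matrix is uniformly invertible for small $\eta$. The prescribed values are $O(\vartheta+\eta^2)$, because $\deg U_k\le\ell-3$. Hence there is a solution with $\|\rho\|_\infty\le C(\vartheta+\eta^2)$, where $C$ does not depend on $\vartheta$ or $\eta$.

The maps $G^\eta$ are uniformly bounded and converge uniformly to $G$. So we can fix $\vartheta$ such that, for all small $\eta$, the measure $P_*$ is a probability measure as close as we wish to $G\#\mathcal N$ in $d_2$. From now on $\eta\to0$.

\medskip\noindent\textbf{The scaling limit.} Let $\tau=\eps t$, and write the moving atoms as
\[
\theta_i+\hat\eta\,\frac{m_0}{m_i}\,\xi_i,\qquad u_k+\frac{a_k\eps\hat\eta}{q_k}\,y_k\quad(k\in\cH),\qquad u_k+\eta\,y_k\quad(k\in\cL).
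\]
Taylor expansion gives
\[
g-g^\eta=\gamma_c^{-1}\eps\eta\,\big(\phi_\xi+O(\eta)\big),\qquad D-D^\eta=\eps\hat\eta\,\big(\sD+O(\eta)\big),
\]
where now $\sD=\sum_\cH y_k\cdot\nabla_u\varphi_{u_k}+\sum_\cL q_ky_k\cdot\nabla_u\varphi_{u_k}$. The remainders obey the same bounds after differentiation, on compact sets of $(\xi,y)$.

Consider $H_{j(i)}$ and its first two derivatives at the $i$-th moving atom. There are three contributions.
\begin{itemize}
\item The potential $H^\eta$ contributes the Hessian in \eqref{eq:Hjet} and an error $O(\eps\eta^2)$. Indeed, the atom is within $O(\eta)$ of $w_i$, and $\eta^{\ell-1}=\eps\eta^2$.
\item The change of $D$ contributes $\eps\hat\eta\,(J[\sD]+O(\eta))$.
\item The change of $g$ contributes $O(\eps\eta^{3/2})$, because $\cC[D_0]=0$.
\end{itemize}
Together with \eqref{eq:Fjet}, this turns \eqref{eq:ode} into
\begin{equation}\label{eq:scaled}
\begin{aligned}
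\xi_0'&=-\psi[\sD]_0+o(1),&\qquad y_k'&=B_k\xi+\nabla U_k(y_k)+o(1)&&(k\in\cL),\\
\eps\,\xi_i'&=-\tfrac{m_i}{\vartheta}\,\psi[\sD]_i+o(1)\quad(i\ge1),&\qquad \eps\,y_k'&=\gamma_c\vartheta q_k\big(B_k\xi-C_k^{-1}y_k\big)+o(1)&&(k\in\cH),
\end{aligned}
\end{equation}
with errors that tend to zero in $C^1_{loc}$. At the moving atoms we also obtain
\begin{equation}\label{eq:hess}
\begin{gathered}
\alpha\nabla^2H_{j(i)}=\eps\hat\eta\,\big(s\Id+S_i[\sD]-\langle S_i[\bar\sD]\rangle+o(1)\big),\\
\gamma_c\nabla_u^2F=\eps\big(\nabla^2U_k(y_k)+o(1)\big)\quad(k\in\cL),\qquad a_k\nabla_u^2F=-\vartheta q_kC_k^{-1}+o(1)\quad(k\in\cH).
\end{gathered}
\end{equation}

The second line of \eqref{eq:scaled} is a stable linear system. To see this, set $\xi_0$, the light $y_k$ and the errors to zero. Then
\[
\eps\frac d{d\tau}\Big(\sum_{i\ge1}\frac\vartheta{m_i}|\xi_i|^2+\sum_\cH\frac{|y_k|^2}{\gamma_c\vartheta q_k}\Big)=-2\sum_\cH y_k\cdot C_k^{-1}y_k .
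\]
If the right side vanishes identically, then $B_k\xi=0$ for all $k\in\cH$, and so $\xi=0$. By LaSalle's principle, all eigenvalues have negative real part.

For given slow variables, the equilibrium of the second line is $y_k=C_kB_k\xi$ and $\psi[\sD]_i=0$ for $i\ge1$. Inserting it into the first line gives exactly the model \eqref{eq:model}. Apply Lemma~\ref{lem:fast}, with the deviation from this equilibrium as the fast variable. For small $\eta$, the product of the section of the model with a small ball in the fast variables is a trapping section $\Sigma$ of \eqref{eq:ode}. Its return map is within $\delta$ of $f\times(A\oplus0)$. On $\cA_\Sigma$ the derivative $\xi'$ is bounded uniformly in $\eta$, property (2) holds, and property (3) holds up to $o(1)$.

\medskip\noindent\textbf{Cohesion.} The atoms stay within $O(\eta)$ of their reference positions. The quantities in (H1) equal $\vartheta+o(1)$ along all trajectories from $\Sigma$. In particular, these trajectories solve \eqref{eq:mf}.

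For the discriminator atoms, (H2) follows from \eqref{eq:hess} and property (2). For the $i$-th generator atom, equation \eqref{eq:split} in the time $\tau$ is the system of Lemma~\ref{lem:osc}, with $\lambda=\hat\eta\,m_0/m_i$ and $\mathsf a=(m_0/m_i)\,\hat\alpha_i'/\alpha$. For $i\ge1$ we have $\mathsf a=o(1)$. The assumptions of the lemma thus follow from \eqref{eq:hess} and property (3). The equation for $\mathsf y_\perp$ is scalar, and its damping rate has average $\hat\eta(s+O(\delta))>0$ over each cycle. This proves (H2).

For (H3), consider \eqref{eq:tilt} on the hyperplane $h_1=0$, with the norm $|\mathbf h|^2=\sum m_ih_i^2$. By \eqref{eq:hess}, the first term is $O(\eps\eta)|\mathbf h|^2$. The second term is a quadratic form in the numbers $m_i\alpha_ih_i$, whose matrix is $\eta^{1/2}\cC[D_+]|_{\mathcal T}+O(\eta)$. It is therefore at least
\[
c\,\eta^{1/2}\sum_im_i^2h_i^2\ \ge\ c\,\vartheta\,\eps\eta^{1/2}|\mathbf h|^2 .
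\]
By the min-max principle, the second smallest eigenvalue of $\mathsf M$ is at least $c'\eps\eta^{1/2}$. The vector $\boldsymbol\beta=(\beta_i)_i$ has norm bounded below, and $\mathsf M\boldsymbol\beta=-\dot{\boldsymbol\beta}=O(\eps\eta)$. So the smallest eigenvalue is $O(\eps\eta)$. For small $\eta$, the sum of the two smallest eigenvalues is uniformly positive. Hence the area $|\boldsymbol\beta\wedge\mathbf h|$ decays exponentially for every solution $\mathbf h$. This is (H3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chaos}]
Let $d=2$, and choose $f$ with $f(\rho e^{\mathrm i\phi})=\frac12e^{2\mathrm i\phi}$ for $\rho\ge1/4$. For small $\delta$, take the open and dense set of data distributions constructed above. For each of them, the part $\Sigma'=\{1/4\le|x|\le3/4\}$ of the section is again trapping and cohesive. Let $\mathsf s$ be a point of $\cA_{\Sigma'}\cap\Sigma'$, and let $\mathbf v=(\mathbf v_i)$ be the coordinate vector $\partial_\phi$ at $\mathsf s$. We work in the Banach space of Proposition~\ref{prop:stab}, and write $\hat\Pi$ for the return map to $\Sigma'\times\mathbb Y$. For small $r_0$, all the solutions we consider stay near $\cA_{\Sigma'}$.

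\medskip\noindent\textbf{A phase that doubles.} Let $\phi_j$ be the angle at the $j$-th return, lifted to $\R$ so that $|\phi_{j+1}-2\phi_j|\le C\delta$. Then
\[
\Psi=\lim_{j\to\infty}2^{-j}\phi_j\quad\text{exists, and}\quad|\phi_j-2^j\Psi|\le C\delta .
\]
Modulo $2\pi$, the phase $\Psi$ is a continuous function of the initial point, and $\Psi\circ\hat\Pi=2\Psi$.

\medskip\noindent\textbf{The phase is injective in $\varsigma$.} Consider the cone of tangent vectors whose $\phi$-component is at least as large as the norm of all the other components. The derivative $D\Pi$ maps this cone strictly into itself, and multiplies the $\phi$-component by at least $2-C\delta$. A high iterate of $\hat\Pi$ contracts $\mathbb Y$. So, for some $k$, the derivative $D\hat\Pi^k$ preserves the cone and at least doubles the $\phi$-component. This holds in a neighborhood of $\cA_{\Sigma'}\cap\Sigma'$, and for all nearby masses.

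Projected characteristics depend on the initial positions in a Lipschitz way, because $Q$ is convex \cite[Appendix A]{DSC}. After the time $O(r_0)$ in which clipping takes place, the solutions with parameters $\varsigma$ and $\varsigma'$ therefore differ by $(\varsigma-\varsigma')(\mathbf v+O(r_0))$. Fixing the latent rotation and sliding along the flow to the section is a $C^1$ map, whose derivative at $\mathsf s$ fixes $\mathbf v$. We obtain a curve on the section with all its chords in the cone. Consequently $|\phi_{jk}(\varsigma)-\phi_{jk}(\varsigma')|\to\infty$ when $\varsigma\ne\varsigma'$, for lifts that are continuous in $\varsigma$. Thus $\varsigma\mapsto\Psi$ is injective, and $\Psi/2\pi$ is rational for only countably many $\varsigma$.

\medskip\noindent\textbf{Periodicity forces a rational phase.} Suppose that the generated distribution is asymptotically periodic, with limit curve $\tilde P$. Every limit point of the sequence of returns lies on a complete trajectory in $\cA_{\Sigma'}$, taken for the masses of the cloud. After a time shift, this trajectory generates $\tilde P$.

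Since $F$ depends only on the generated distribution, the discriminator atoms of all these shifted trajectories solve the same time periodic ODE. By (H2), their linearizations are uniformly exponentially stable. So there is $r_1>0$ such that two of these solutions, once within distance $r_1$, approach each other at a uniform exponential rate. Two distinct ones must then be at least $r_1$ apart at all sufficiently negative times. They stay in a bounded set, so there are finitely many of them. Translation by the period of $\tilde P$ permutes them, so each is periodic.

The crossing times and the angles $\phi_j$ are determined by the discriminator. Hence $\Psi$ takes finitely many values modulo $2\pi$ at the limit points of the returns. In other words, the sequence $2^j\Psi$ has a finite limit set modulo $2\pi$. This set is invariant under doubling, so it consists of rational multiples of $2\pi$. The distance from $2^j\Psi$ to this set tends to zero, and it doubles at each step once it is small. It is therefore eventually zero, and $\Psi/2\pi$ is rational. This proves (a).

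\medskip\noindent\textbf{Finite networks.} By Hoeffding's inequality, the empirical state is an $r_0$-cloud with probability at least $1-Ce^{-c\min(N,M)}$. Condition on the assignment of neurons to clusters. The positions then have a joint density. The set on which $\Psi/2\pi$ is rational is Borel, and it meets every line in the direction $\mathbf v$ in a countable set. By Fubini's theorem it has probability zero. This proves (b).
\end{proof}

\section{Conclusions and future directions}\label{sec:concl}

For a generic data distribution, the mean field WGAN equations have attractors that approximate every finite dimensional dynamical system. Infinite width does not restrict training to equilibria and cycles, and neither does any finite speed up of the discriminator. The collapse onto the boundary of $Q$ described in \cite{DSC} does occur near our attractors, in finite time, but it leaves room for arbitrary dynamics on the remaining faces.

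Our construction uses perturbations of the data that are supported on the generated curve. The generated distribution stays close to the data while the parameters move chaotically. It would be interesting to know whether stable chaos can also have large amplitude, with the generator moving between distant modes.

The main open question concerns initial laws with full support. Neurons far from our clusters can have output weights that grow linearly in time, so even a small mass of them may eventually matter. Our results show that any general theorem on periodic limits has to use a hypothesis of this kind. We also do not know whether universality survives for ReLU networks, or when clipping is replaced by a gradient penalty.

\appendix
\section{Fast variables}\label{app}

The following is an elementary version of Tikhonov's theorem on singular perturbations, in the form needed for return maps.

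\begin{lemma}\label{lem:fast}
Let $X$ be a $C^1$ vector field. Let $\Sigma$ be a compact transversal piece of a hyperplane, with a transversal return map $\Pi$ to that hyperplane. Let $\mathsf N$ and $\mathsf L$ be constant matrices, where all eigenvalues of $\mathsf L$ have negative real part. Consider the autonomous systems
\[
x'=X(x)+\mathsf N\zeta+o(1),\qquad\eps\zeta'=\mathsf L\zeta+o(1),
\]
with errors that tend to zero in $C^1_{loc}$ as $\eps\to0$. On the product of $\Sigma$ with a small ball, the return map converges in $C^1$ to $(x,\zeta)\mapsto(\Pi(x),0)$. After the first return, and as long as the returns stay in $\Sigma$, both $\zeta$ and $\zeta'$ tend to zero uniformly, and between returns $x$ is uniformly $C^1$-close to a trajectory of $X$.
\end{lemma}

\begin{proof}
Choose an inner product for which $\mathsf L$ is strictly dissipative. On a bounded time interval, and while $x$ stays bounded, we have
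\[
|\zeta(\tau)|\le e^{-c\tau/\eps}|\zeta(0)|+o(1).
\]
The integral of the right side tends to zero. By Gronwall's inequality, $x$ converges uniformly to the flow of $X$, and in particular it stays bounded.

A solution $(\tilde x,\tilde\zeta)$ of the variational equation satisfies $\eps\tilde\zeta'=(\mathsf L+o(1))\tilde\zeta+o(1)\tilde x$. Therefore
\[
|\tilde\zeta(\tau)|\le e^{-c\tau/\eps}|\tilde\zeta(0)|+o(1)\sup_{[0,\tau]}|\tilde x| .
\]
Another use of Gronwall's inequality shows that, for $\tau$ bounded away from zero, the flow converges in $C^1$ to the flow of $X$ in the variable $x$ and to zero in the variable $\zeta$. The last estimate also applies to $(x',\zeta')$, for which $x'$ is bounded and $\zeta'(0)=O(1/\eps)$. It gives $\zeta'\to0$ at such times. The implicit function theorem now yields the $C^1$ convergence of the return time and of the return map. Applying these estimates over any two consecutive cycles gives the last assertion.
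\end{proof}

\begin{thebibliography}{99}
\bibitem{AFP} G.~P. Andrade, R.~Frongillo and G.~Piliouras. Learning in matrix games can be arbitrarily complex. \emph{COLT}, 2021.
\bibitem{ACB} M.~Arjovsky, S.~Chintala and L.~Bottou. Wasserstein generative adversarial networks. \emph{ICML}, 2017.
\bibitem{BD} C.~Bonatti and L.~J. D\'iaz. On maximal transitive sets of generic diffeomorphisms. \emph{Publ. Math. IH\'ES} 96, 2003.
\bibitem{CP} Y.~K. Cheung and G.~Piliouras. Vortices instead of equilibria in minmax optimization: chaos and butterfly effects of online learning in zero-sum games. \emph{COLT}, 2019.
\bibitem{CB} L.~Chizat and F.~Bach. On the global convergence of gradient descent for over-parameterized models using optimal transport. \emph{NeurIPS}, 2018.
\bibitem{DSC} M.~G. Delgadino, B.~B. Suassuna and R.~Cabrera. Generative adversarial networks: dynamics. arXiv:2405.18673, 2024.
\bibitem{DJMRB} C.~Domingo-Enrich, S.~Jelassi, A.~Mensch, G.~Rotskoff and J.~Bruna. A mean-field analysis of two-player zero-sum games. \emph{NeurIPS}, 2020.
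\bibitem{Good} I.~Goodfellow et al. Generative adversarial nets. \emph{NeurIPS}, 2014.
\bibitem{Hor} K.~Hornik. Approximation capabilities of multilayer feedforward networks. \emph{Neural Networks} 4, 1991.
\bibitem{HMC} Y.-P. Hsieh, P.~Mertikopoulos and V.~Cevher. The limits of min-max optimization algorithms: convergence to spurious non-critical sets. \emph{ICML}, 2021.
\bibitem{Mee} S.~M. Meerkov. Principle of vibrational control: theory and applications. \emph{IEEE Trans. Automat. Control} 25, 1980.
\bibitem{MMN} S.~Mei, A.~Montanari and P.-M. Nguyen. A mean field view of the landscape of two-layer neural networks. \emph{PNAS} 115, 2018.
\bibitem{MGN} L.~Mescheder, A.~Geiger and S.~Nowozin. Which training methods for GANs do actually converge? \emph{ICML}, 2018.
\bibitem{MP} J.-C. Mourrat and L.~Pillaud-Vivien. Oscillating solutions to the mean-field Langevin descent-ascent flow. arXiv:2604.11134, 2026.
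\bibitem{NK} V.~Nagarajan and J.~Z. Kolter. Gradient descent GAN optimization is locally stable. \emph{NeurIPS}, 2017.
\bibitem{PC} L.~M. Pecora and T.~L. Carroll. Synchronization in chaotic systems. \emph{Phys. Rev. Lett.} 64, 1990.
\bibitem{Pol} P.~Pol\'a\v{c}ik. Realization of any finite jet in a scalar semilinear parabolic equation on the ball in $\R^3$. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} 18, 1991.
\bibitem{SSMC} G.~Seo, M.~Shin, P.~Monmarch\'e and B.~Choi. Local exponential stability of mean-field Langevin descent-ascent and associated particle system. arXiv:2602.01564, 2026.
\bibitem{Tur} D.~Turaev. Richness of chaos in the absolute Newhouse domain. \emph{Proc. ICM 2010}, 1804--1815.
\bibitem{WC} G.~Wang and L.~Chizat. Local convergence of mean-field Langevin dynamics: from gradient flows to linearly monotone games. arXiv:2602.11999, 2026.
\end{thebibliography}

\end{document}
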